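\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\mv}{mv}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\m}{m}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Endpoint integrability under a logarithmic Sobolev inequality]
{On endpoint exponential integrability and Moser type extremals under a logarithmic Sobolev inequality}
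\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The endpoint case of the exponential inequality of Bobkov and G\"otze is shown to hold for every probability measure that satisfies a logarithmic Sobolev inequality. The Gaussian Moser type inequalities extend to all these measures, with the same sharp constants and in an improved form which yields the existence of extremals. No isoperimetric or curvature assumption is made. The results cover the discrete cube, uniformly in the dimension, and reversible Markov chains with a modified logarithmic Sobolev inequality.
\end{abstract}

\subjclass[2020]{46E35, 60E15, 28C20}
\keywords{Logarithmic Sobolev inequalities; exponential integrability; Moser type inequalities; existence of extremals; discrete cube.}

\maketitle

\section{Introduction and main results}

A classical theorem of Bobkov and G\"otze \cite{BG} states that, if a probability measure $\mu$ on a metric space $X$ satisfies the logarithmic Sobolev inequality
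\begin{equation}\label{LS}
\Ent(f^2)\le 2\int_X|\nabla f|^2\dmu ,
\end{equation}
then
\begin{equation}\label{BG}
\int_X e^{u-\mv(u)}\dmu\le\Big(\int_X e^{\alpha|\nabla u|^2}\dmu\Big)^{\frac1{2\alpha-1}}
\quad\text{for every $\alpha>\tfrac12$.}
\end{equation}
Here, $\mv(u)=\int_Xu\dmu$ and $\Ent(f)=\mv(f\log f)-\mv(f)\log\mv(f)$. The model case is the Gauss measure $\gamma_n$ on $\R^n$ \cite{Gro}, where the function $u(x)=x_1^2/2$ rules out any estimate of this kind for $\alpha<\frac12$. Bobkov and G\"otze asked what happens at the endpoint $\alpha=\frac12$, where \eqref{BG} degenerates: does the integrability of $e^{|\nabla u|^2/2}$ still imply that of $e^u$?

For the Gauss measure the answer is affirmative. This is an unpublished result of Talagrand, for which we refer to the account in \cite{IR}. Ivanisvili and Russell \cite{IR} proved the stronger inequality
\begin{equation}\label{IR}
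\log\int_{\R^n}e^{u-\mv(u)}\dd\gamma_n\le 10\int_{\R^n}\frac{e^{|\nabla u|^2/2}}{1+|\nabla u|}\dd\gamma_n .
\end{equation}

The endpoint inequality also belongs to a scale of Gaussian analogues of Moser's inequality \cite{Mos}, found by Cianchi, Musil and Pick \cite{CMP1}. Given $\beta\in(0,2]$, set
\[
\theta=\frac{2\beta}{2+\beta},\qquad \kappa_\beta=\frac1{\sqrt2}+\frac{\sqrt2}{\beta}.
\]
They showed that, if $\mu=\gamma_n$ and $M>1$, then
\begin{equation}\label{Moser}
\sup_u\int_X e^{(\kappa_\beta|u|)^\theta}\dmu<\infty ,
\end{equation}
where $u$ ranges over the functions such that
\begin{equation}\label{constraint}
\int_X\Exp^\beta(|\nabla u|)\dmu\le M\qquad\text{and}\qquad \m(u)=0 .
\end{equation}
The function $\Exp^\beta$ is the convex envelope of $e^{t^\beta}$ on $[0,\infty)$. The condition $\m(u)=0$ has one of two meanings, fixed throughout: either $\mv(u)=0$, or $0$ is a median of $u$. The constant $\kappa_\beta$ is sharp, and the case $\beta=2$ corresponds to $\alpha=\frac12$. In \cite{CMP2} the same authors discovered that an unbounded factor can be inserted in the integral in \eqref{Moser}, and deduced that the supremum is attained.

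The proofs of these results use much more than \eqref{LS}. Those of \cite{CMP1,CMP2} rest on the Gaussian isoperimetric inequality. That of \cite{IR} rests on a Gaussian semigroup argument, and reaches uniformly log-concave measures by transport. Another derivation of \eqref{IR}, and quantitative versions of the Gaussian Moser type inequalities, are due to Barki, Bobkov, Bou Dagher and Roberto \cite{BBBR}. However, \eqref{LS} carries no isoperimetric information. For instance, the measure on $[-1,1]$ with density $\frac34|x|^{1/2}$ satisfies \eqref{LS} after a rescaling, by the criterion of \cite{BG}, and so do its tensor powers. Yet they all have a set of measure $\frac12$ and perimeter zero. To the best of our knowledge, the endpoint problem has remained open under assumption \eqref{LS} alone, and also on the discrete cube.

Our aim is to solve this problem, and to show that \eqref{Moser}, its improvement and the existence of extremals also follow from \eqref{LS}. We work on a probability space $(X,\mu)$ in any of the following settings.

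\begin{itemize}
\item[(M)] $X$ is a separable metric space and $\mu$ is a Borel measure. The admissible functions are the locally Lipschitz ones, and $|\nabla u|(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$, with the value $0$ at isolated points.
\item[(R)] $X$ is a connected Riemannian manifold, and $\mu$ has a density that is locally bounded and locally bounded away from zero. The admissible functions are the weakly differentiable ones.
\item[(J)] A nonnegative kernel $k$ on $X$ is given, such that the measure $J(\mathrm dx,\mathrm dy)=\mu(\mathrm dx)k(x,\mathrm dy)$ is symmetric. All measurable functions are admissible, and
\[
|\nabla u|^2(x)=\int_X(u(x)-u(y))^2\,k(x,\mathrm dy).
\]
\end{itemize}
Our hypothesis is the modified logarithmic Sobolev inequality
\begin{equation}\label{MLS}
\Ent(e^f)\le\tfrac12\,\EE(e^f,f)\quad\text{for every bounded admissible $f$,}
\end{equation}
where
\[
\EE(e^f,f)=
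\begin{cases}
\int_X|\nabla f|^2e^f\dmu&\text{in (M) and (R),}\\[3pt]
\iint\big(e^{f(x)}-e^{f(y)}\big)\big(f(x)-f(y)\big)\dd J&\text{in (J).}
\end{cases}
\]
In (M) and (R) this is just \eqref{LS}, written for $e^{f/2}$. In (J) it follows from \eqref{LS}, since $4(e^{a/2}-e^{b/2})^2\le(e^a-e^b)(a-b)$, and it is weaker in general. It holds for the uniform measure on $\{-1,1\}^n$, with
\[
|\nabla u|^2(x)=\frac14\sum_{i=1}^n\big(u(x)-u(x_1,\dots,-x_i,\dots,x_n)\big)^2 ,
\]
by \cite{Gro}. Many other reversible chains satisfy it after multiplication of $k$ by a constant, see \cite{BT,HS}.

\begin{theorem}[Endpoint inequality]\label{T:endpoint}
Assume \eqref{MLS}, and let $N\ge0$. There exists a constant $C$, depending only on $N$, such that
\begin{equation}\label{endpoint}
\log\int_X e^{|u-\mv(u)|}\big(1+|u-\mv(u)|\big)^N\dmu\le C\int_X\frac{e^{|\nabla u|^2/2}}{1+|\nabla u|}\dmu
\end{equation}
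for every admissible function $u$ that makes the right-hand side finite. Every such function is integrable.
\end{theorem}

Thus the question of Bobkov and G\"otze has an affirmative answer for every measure satisfying \eqref{LS}. Inequality \eqref{IR} holds for all of them, with another absolute constant in place of $10$. We make no attempt to optimize this constant.

\begin{theorem}[Existence of maximizers]\label{T:max}
Assume \eqref{MLS}, and let $\beta\in(0,2]$ and $M>1$. Then the supremum in \eqref{Moser}, over all admissible functions obeying \eqref{constraint}, is bounded by a constant depending only on $\beta$ and $M$. It is attained in setting {\rm(R)}. It is also attained in setting {\rm(J)}, if $X$ is countable and its points have positive measure.
\end{theorem}

As in \cite{CMP2}, compactness comes from an augmented inequality. The growth conditions in the next theorem are exactly those obtained there for the Gauss measure.

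\begin{theorem}[Improved integrability]\label{T:improved}
Assume \eqref{MLS}, and let $M>1$. Let $\varphi\colon[0,\infty)\to[0,\infty)$ be non-decreasing. Suppose that $\beta\in(0,2)$ and
\begin{equation}\label{phi1}
\int_1^\infty t^{-\frac4{4-\beta^2}}\varphi(t)\dd t<\infty,
\end{equation}
or that $\beta=2$ and
\begin{equation}\label{phi2}
\int_1^\infty e^{-\frac18(\log t)^2}\varphi(t)\dd t<\infty .
\end{equation}
Then there exists a constant $C$, depending only on $\beta$, $M$ and $\varphi$, such that
\begin{equation}\label{improved}
\int_X e^{(\kappa_\beta|u|)^\theta}\varphi(|u|)\dmu\le C
\end{equation}
for every admissible function $u$ obeying \eqref{constraint}.
\end{theorem}

The guiding idea is taken from \cite{CMP2}. There, the gradient is compared with a one-dimensional profile by Young's inequality, with a multiplier of size $e^{t^2/2}$ times a carefully chosen correction. The correction produces a negative lower order term in the exponent, and this term is responsible for compactness. Our profiles are close relatives of those in \cite{CMP2}.

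What has to be replaced is symmetrization, which tells at which point of the profile Young's inequality should be used. We let the entropy inequality locate this point. We run Herbst's argument \cite{AMS,Led} on the functions $h((u-s(\lambda))_+)$, where $h$ is the inverse of the profile and $\lambda$ is the Laplace parameter. Test functions that evolve with the parameter are familiar from \cite{Gro,BGL}. Here the shift $s(\lambda)$ solves a differential equation driven by the error in Young's inequality. Each point of $X$ contributes appreciably to this error only for a bounded length of values of $\lambda$. Hence the gradient constraint is spent once, whereas in the proof of \eqref{BG} it is spent again for every $\lambda$.

\begin{remark}
The results are sharp in the class of spaces considered. For $\mu=\gamma_1$, the function $x^2/2$ shows that the denominator in \eqref{endpoint} cannot be raised to a power larger than $1$, as observed in \cite{IR}. By \cite[Theorem 1.2]{CMP2}, inequality \eqref{improved} fails for $\gamma_1$ if the integral in \eqref{phi1} or \eqref{phi2} diverges with $\frac{4+\varepsilon}{4-\beta^2}$ in place of $\frac{4}{4-\beta^2}$, or $\frac{1+\varepsilon}8$ in place of $\frac18$, for some $\varepsilon>0$. In particular, $\kappa_\beta$ cannot be increased.

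The same obstructions apply to dimension-free inequalities on the discrete cube. Indeed, let $F'\in C_c^\infty(\R)$ and $u=F(\Sigma)$, where $\Sigma=n^{-1/2}\sum_ix_i$. Then $|\nabla u|=|F'(\Sigma)|+O(n^{-1/2})$ uniformly. By the central limit theorem and approximation, such inequalities pass to $(\R,\gamma_1)$.
\end{remark}

\begin{remark}\label{R:defect}
We prove all three theorems under a weaker hypothesis than \eqref{MLS}, namely that
\begin{equation}\label{weak}
\Ent(e^f)\le\tfrac12\,\EE(e^f,f)+D\int_Xe^f\dmu
\qquad\text{and}\qquad
\Var(f)\le P\int_X|\nabla f|^2\dmu
\end{equation}
for some $D\ge0$ and $P>0$, and every bounded admissible $f$. The constants $C$ then depend on $D$ and $P$ as well, but the exponents and $\kappa_\beta$ do not change. Inequality \eqref{MLS} implies \eqref{weak} with $D=0$ and $P=1$, as is seen by applying it to $\varepsilon f$ and letting $\varepsilon\to0$.
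\end{remark}

\section{Entropy inequalities and ensuing estimates}

From now on we assume \eqref{weak}, and we write
\[
p=\frac2\beta\ge1,\qquad\text{so that}\qquad\theta=\frac2{p+1}\quad\text{and}\quad\kappa_\beta=\frac{p+1}{\sqrt2}.
\]
Unnumbered constants $c$ and $C$ may change from line to line. In all three settings, the composition of an admissible function $u$ with a $1$-Lipschitz function is admissible, and its gradient is at most $|\nabla u|$. This applies to the truncations $u_j=\max\{-j,\min\{u,j\}\}$.

We begin with a rough bound, which only uses the Poincar\'e inequality. The iteration of moments in its proof is standard, cf.\ \cite{AS}.

\begin{lemma}\label{L:rough}
Let $u$ be an admissible function such that $\int_Xe^{|\nabla u|^\beta/2}\dmu\le M$. Then $u\in L^2(\mu)$, and
\begin{equation}\label{L2}
\|u-\mv(u)\|_2+|\med(u)-\mv(u)|\le C\sqrt M
\end{equation}
for every median $\med(u)$ of $u$. Moreover,
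\begin{equation}\label{rough}
\int_X\exp\Big(c_0\,(u-\mv(u))_+^{\frac2{p+2}}\Big)\dmu\le CM .
\end{equation}
The positive constants $c_0$ and $C$ depend only on $\beta$ and $P$.
\end{lemma}

\begin{proof}
Note that $M\ge1$. Since $r^a\le(2a)^ae^{r/2}$ for $a,r>0$,
\begin{equation}\label{gradq}
\int_X|\nabla u|^q\dmu\le(pq)^{pq/2}M\quad\text{for $q>0$.}
\end{equation}
Hence $\Var(u_j)\le CM$. For large $j$, the number $\med(u)$ is a median of $u_j$, and Chebyshev's inequality gives $|\med(u)-\mv(u_j)|^2\le2\Var(u_j)$. Thus $\{u_j\}$ is bounded in $L^2(\mu)$, and \eqref{L2} follows as $j\to\infty$.

By Fatou's lemma, it suffices to prove \eqref{rough} for a bounded $u$ with $\mv(u)=0$. Let $v=u_+$. For every integer $k\ge1$,
\[
\int_X|\nabla (v^k)|^2\dmu\le k^2\int_Xv^{2k-2}|\nabla u|^2\dmu .
\]
In (M) and (R) this is the chain rule. In (J) it follows from the symmetry of $J$ and the inequality
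\[
(a^k-b^k)^2\le\tfrac12k^2(a-b)^2(a^{2k-2}+b^{2k-2})\quad\text{for $a,b\ge0$,}
\]
which is a consequence of the Cauchy--Schwarz inequality and the convexity of $r^{2k-2}$. The Poincar\'e inequality for $v^k$ and H\"older's inequality give
\[
\|v\|_{2k}^{2k}\le\|v\|_k^{2k}+Pk^2\|v\|_{2k}^{2k-2}\|\nabla u\|_{2k}^2,
\quad\text{whence}\quad
\|v\|_{2k}^2\le\|v\|_k^2+Pk^2\|\nabla u\|_{2k}^2 .
\]
Also, $\|v\|_1^2\le P\|\nabla u\|_2^2$. By iteration, $\|v\|_q\le\sqrt P\,q\|\nabla u\|_q$ for $q=2,4,8,\dots$. Owing to \eqref{gradq}, there is a constant $C_0$ such that
\[
\int_Xv^q\dmu\le\big(C_0q^{\frac{p+2}2}\big)^qM
\]
for these $q$. Given a large $r$, take the largest of them such that $C_0q^{(p+2)/2}\le r/e$. Then
\[
\mu(\{v>r\})\le Me^{-q}\le M\exp\big(-cr^{\frac2{p+2}}\big),
\]
and \eqref{rough} follows by integration.
\end{proof}

The next lemma is a chain rule for the functions on which the entropy inequality will be tested. In setting (J) it holds with no error term, although the size of the jumps is unrestricted. This is essential at the endpoint.

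\begin{lemma}\label{L:chain}
There exists $t_*\ge4$, depending only on $p$, with the following property. Let $t_0\ge t_*$, and let $w\in C^1([t_0,\infty))$ be a positive log-concave function such that
\begin{equation}\label{w}
0\le\frac{w'(t)}{w(t)}\le\frac{2p}t\quad\text{for $t\ge t_0$.}
\end{equation}
Set $H(t)=\int_{t_0}^tw(r)\dd r$, and let $h\colon[0,\infty)\to[t_0,\infty)$ be the inverse of $H$. If $u$ is bounded and admissible, $s\in\R$, $\lambda\ge1$ and $g=h((u-s)_+)$, then
\begin{equation}\label{chain}
\EE(e^{\lambda g},\lambda g)\le\lambda^2\int_X\frac{|\nabla u|^2}{w(g)^2}\,e^{\lambda g}\dmu .
\end{equation}
\end{lemma}

\begin{proof}
In (M) and (R) we have $|\nabla g|\le|\nabla u|/w(g)$, since $h'=1/w(h)$, and \eqref{chain} follows.

Consider setting (J). Given $t_0\le a<b$, let $\overline w$ be the average of $w$ over $[a,b]$. We claim that
\begin{equation}\label{twopoint}
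\frac{e^{\lambda b}-e^{\lambda a}}{\lambda(b-a)}\le\frac{\overline w^2}2\Big(\frac{e^{\lambda a}}{w(a)^2}+\frac{e^{\lambda b}}{w(b)^2}\Big).
\end{equation}
If $g(x)=a$ and $g(y)=b$, then $(b-a)\overline w=H(b)-H(a)\le|u(x)-u(y)|$. Hence \eqref{twopoint}, multiplied by $\lambda^2(b-a)^2$ and integrated against the symmetric measure $J$, yields \eqref{chain}.

To prove the claim, set $v=\lambda(b-a)/2$ and $V=(2p+1)^2$.

Assume first that $v\ge V$. By \eqref{w}, $w(t)\ge w(b)(t/b)^{2p}$ on $[a,b]$. The average of $(t/b)^{2p}$ over $[a,b]$ is at least its average over $[0,b]$, so $\overline w\ge w(b)/(2p+1)$. Thus the right-hand side of \eqref{twopoint} is at least $e^{\lambda b}/(2V)$, whereas the left-hand side is at most $e^{\lambda b}/(2v)$.

Assume next that $v<V$. Jensen's inequality and the concavity of $\log w$ give $\overline w^2\ge w(a)w(b)$. Let $\eta=\log(w(b)/w(a))$. After division by $e^{\lambda(a+b)/2}$, we see that \eqref{twopoint} follows from
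\[
\frac{\sinh v}v\le\cosh(v-\eta).
\]
By convexity, $\cosh(v-\eta)\ge\cosh v-\eta\sinh v$. It is therefore enough that $\eta\le\coth v-1/v$. The function $(\coth v-1/v)/v$ is positive and continuous on $(0,V]$, and tends to $\frac13$ at $0$. Hence its infimum $c_V$ on $(0,V]$ is positive. By \eqref{w},
\[
\eta\le\frac{2p(b-a)}{t_0}\le\frac{4pv}{t_*}.
\]
The choice $t_*=\max\{4,4p/c_V\}$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{T:endpoint} and \ref{T:improved}}

The two theorems are proved together, by means of three profiles. Each is determined by a number $\sigma$ and a function $\ell$, as follows:
\[
\begin{array}{lllll}
\text{(i)}&\beta=2,&\sigma=\frac12,&\ell(t)=A,&\omega(t)=e^A;\\[2pt]
\text{(ii)}&\beta\in(0,2),&\sigma=0,&\ell(t)=\log t,&\omega(t)=t^{p-1};\\[2pt]
\text{(iii)}&\beta=2,&\sigma=0,&\ell(t)=\log(t\log t),&\omega(t)=\log t.
\end{array}
\]
Here, $A\ge0$ is a constant to be chosen later. In each case define
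\[
B(\zeta)=\frac{e^{\zeta^\beta}}{(1+\zeta^\beta)^\sigma},\qquad
W(t)=\frac{t^2}2-\ell(t),\qquad
w(t)=W(t)^{p/2},\qquad
\tau(t)=t^{2\sigma-2}e^{\ell(t)} .
\]
The function $B$ is increasing, $B(\zeta)\ge e^{\zeta^\beta/2}\ge1$, and $\omega(t)=t^p\tau(t)$.

As $t\to\infty$, we have $W(t)\sim t^2/2$, $W'(t)\sim t$, $W''(t)\to1$ and $\tau'(t)/\tau(t)\to0$. Hence we can fix $t_0\ge t_*$, depending only on $p$ and $\ell$, such that $w$ satisfies the assumptions of Lemma \ref{L:chain} and
\begin{equation}\label{t0}
\frac{t^2}3\le W(t)\le\frac{t^2}2,\qquad|\tau'(t)|\le\tau(t)\qquad\text{for $t\ge t_0$.}
\end{equation}
On $[t_0,\infty)$ we then have $W\ge1$ and $1\le w(t)\le t^p$, and $\omega$ is non-decreasing with $\omega\ge1$. Let $H$ and $h$ be as in Lemma \ref{L:chain}.

We need Young's inequality in the following squared form.

\begin{lemma}\label{L:Young}
There exists a constant $C$, depending only on $p$, such that
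\[
\frac{\zeta^2}{w(t)^2}\le1+C\,\tau(t)\,e^{-t^2/2}B(\zeta)\quad\text{for $\zeta\ge0$ and $t\ge t_0$.}
\]
\end{lemma}

\begin{proof}
Write $W=W(t)$ and $\zeta^\beta=W+r$. The left-hand side equals $(1+r/W)^p$, so we may assume that $r>0$. Since $W\ge1$,
\[
\Big(1+\frac rW\Big)^p-1\le\frac{p(1+r)^p}W\qquad\text{and}\qquad 1+\zeta^\beta\le2W(1+r).
\]
Consequently,
\[
\Big(\frac{\zeta^2}{w(t)^2}-1\Big)(1+\zeta^\beta)^\sigma
\le 2p\,W^{\sigma-1}(1+r)^{p+1}\le CW^{\sigma-1}e^r=CW^{\sigma-1}e^{-W}e^{\zeta^\beta}.
\]
Finally, $W^{\sigma-1}e^{-W}\le3\tau(t)e^{-t^2/2}$ by \eqref{t0}.
\end{proof}

The next proposition is the core of the paper, and takes the place of symmetrization.

\begin{proposition}\label{P:key}
There exist a constant $K_0$, depending only on $p$ and $D$, and a constant $K$, depending only on $p$, $\ell$, $D$ and $P$, with the following property. Let $u$ be an admissible function such that
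\[
\int_XB(|\nabla u|)\dmu\le M\qquad\text{and}\qquad\mv(u)=0 .
\]
Set
\begin{equation}\label{S}
\lambda_0=4t_0+\sqrt{6\log M},\qquad S(\lambda)=KM\omega(\lambda)+K_0D\int_1^\lambda r^{p-2}\dd r .
\end{equation}
Then
\begin{equation}\label{key}
\int_X\exp\Big(\lambda\,h\big((u-S(\lambda))_+\big)\Big)\dmu\le e^{\lambda^2/2}\quad\text{for $\lambda\ge\lambda_0$.}
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $u$ is bounded. Indeed, the functions $u_j-\mv(u_j)$ satisfy the same hypotheses and converge to $u$ pointwise, so the general case follows by Fatou's lemma. Define
\[
g_s=h((u-s)_+),\qquad
Z(\lambda,s)=\int_Xe^{\lambda g_s-\lambda^2/2}\dmu,\qquad
I(\lambda,s)=\int_Xe^{-(g_s-\lambda)^2/4}B(|\nabla u|)\dmu .
\]
The function $Z$ is non-increasing in $s$. It therefore suffices to find a function $s(\lambda)\le S(\lambda)$ such that $Z(\lambda,s(\lambda))\le1$ for $\lambda\ge\lambda_0$.

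\smallskip\noindent\emph{Step 1: the initial shift.}
By \eqref{t0}, $H(t)\ge c(t-t_0)^{p+1}$, whence $h(r)\le t_0+Cr^{1/(p+1)}$. Let $a=2/(p+2)$, and let $c_0$ be as in \eqref{rough}. The exponent $a(p+1)$ is larger than $1$, and its conjugate $2(p+1)/p$ is at most $4$. By Young's inequality,
\[
\lambda_0h(r)\le\lambda_0t_0+C\lambda_0^4+\tfrac12c_0r^a\quad\text{for $r\ge0$.}
\]
Let $s_0>0$. On $\{u\le s_0\}$ we have $g_{s_0}=t_0$. On $\{u>s_0\}$ we have
\[
\lambda_0g_{s_0}\le\lambda_0t_0+C\lambda_0^4-\tfrac12c_0s_0^a+c_0u^a .
\]
Hence, by \eqref{rough},
\[
\int_Xe^{\lambda_0g_{s_0}}\dmu\le e^{\lambda_0t_0}\Big(1+CMe^{C\lambda_0^4-c_0s_0^a/2}\Big).
\]
Since $\log M\le\lambda_0^2$, the last bracket is at most $2$ if $s_0=C_1\lambda_0^{2p+4}$ and $C_1=C_1(p,P)$ is large enough. Moreover, $2e^{\lambda_0t_0}\le2e^{\lambda_0^2/4}\le e^{\lambda_0^2/2}$. With this choice,
\begin{equation}\label{start}
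Z(\lambda_0,s_0)\le1\qquad\text{and}\qquad s_0\le C(1+\log M)^{p+2}\le CM ,
\end{equation}
where $C$ depends on $p$, $P$ and $t_0$.

\smallskip\noindent\emph{Step 2: the moving shift.}
Let $K_0,K_1>0$ be constants, to be fixed in Step 3. Consider the problem
\begin{equation}\label{ODE}
s'(\lambda)=K_1\,\omega(\lambda)\,I(\lambda,s(\lambda))+K_0D\lambda^{p-2},\qquad s(\lambda_0)=s_0 .
\end{equation}
Since $h$ is $1$-Lipschitz, the function $I$ is Lipschitz continuous, and $0<I\le M$. Thus \eqref{ODE} has a solution $s\in C^1([\lambda_0,\infty))$, and $s'>0$.

For each $x\in X$, the function $r\mapsto g_{s(r)}(x)$ is locally Lipschitz and non-increasing. So $r\mapsto r-g_{s(r)}(x)$ has derivative at least $1$ almost everywhere, and
\[
\int_{\lambda_0}^\infty e^{-(g_{s(r)}(x)-r)^2/4}\dd r\le\int_\R e^{-r^2/4}\dd r=2\sqrt\pi .
\]
By Tonelli's theorem,
\[
\int_{\lambda_0}^\infty I(r,s(r))\dd r\le2\sqrt\pi\,M .
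\]
Since $\omega$ is non-decreasing, we deduce that
\[
s(\lambda)\le s_0+2\sqrt\pi\,K_1M\omega(\lambda)+K_0D\int_1^\lambda r^{p-2}\dd r .
\]
In view of \eqref{start} and the inequality $\omega\ge1$, this gives $s(\lambda)\le S(\lambda)$ for a suitable $K$.

\smallskip\noindent\emph{Step 3: a barrier.}
Set $z(\lambda)=Z(\lambda,s(\lambda))$. This function is continuous. Since $u$ is bounded and $s'>0$, dominated convergence shows that it has a right derivative at every point, given by
\begin{equation}\label{zprime}
z'_+(\lambda)=\int_X(g-\lambda)\rho\dmu-\lambda s'(\lambda)\int_{\{u>s(\lambda)\}}\frac\rho{w(g)}\dmu ,
\end{equation}
where $g=g_{s(\lambda)}$ and $\rho=e^{\lambda g-\lambda^2/2}$. We claim that, for a suitable choice of $K_0$ and $K_1$,
\begin{equation}\label{barrier}
z(\lambda)=1\quad\text{implies}\quad z'_+(\lambda)<0 .
\end{equation}
This will complete the proof. Indeed, suppose that $z(\lambda_1)>1$ for some $\lambda_1>\lambda_0$. By \eqref{start}, there is a largest $\lambda\in[\lambda_0,\lambda_1]$ such that $z(\lambda)\le1$. At this point $z(\lambda)=1$ and $z'_+(\lambda)\ge0$, contrary to \eqref{barrier}.

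Assume then that $z(\lambda)=1$, so that $\mathrm d\nu=\rho\dmu$ is a probability measure. Set
\[
\overline g=\int_Xg\dd\nu,\qquad Y=|\nabla u|^\beta,\qquad Q=\frac{|\nabla u|^2}{w(g)^2}=\frac{Y^p}{W(g)^p}.
\]
We have $e^{-\lambda^2/2}\Ent(e^{\lambda g})=\lambda\overline g-\lambda^2/2$. Hence \eqref{weak}, applied to $f=\lambda g$, and Lemma \ref{L:chain} give
\begin{equation}\label{entropy}
\overline g-\lambda\le\frac\lambda2\int_X(Q-1)\dd\nu+\frac D\lambda .
\end{equation}
We use this inequality twice.

First we locate the bulk of $\nu$. Where $Y\le g^2$, we have $Q\le3^p$ by \eqref{t0}. Where $Y>g^2$, we have $Q\le Y^p$ and $\lambda g\le\frac34Y+\frac13\lambda^2$, whence
\[
Q\rho\le Y^pe^{3Y/4}e^{-\lambda^2/6}\le Ce^{-\lambda^2/6}B(|\nabla u|)
\]
with $C=C(p)$. Since $\lambda^2\ge6\log M$, it follows that $\int_XQ\dd\nu\le3^p+C$. By \eqref{entropy}, $\overline g\le C_2\lambda$, where $C_2$ depends only on $p$ and $D$. Markov's inequality gives $\nu(\{g>4\overline g\})\le\frac14$. Also, since $\lambda\ge4t_0$,
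\[
\nu(\{u\le s(\lambda)\})\le e^{\lambda t_0-\lambda^2/2}\le e^{-\lambda^2/4}\le\tfrac14 .
\]
As $w$ is non-decreasing and $w(t)\le t^p$, we obtain
\begin{equation}\label{lower}
\int_{\{u>s(\lambda)\}}\frac{\mathrm d\nu}{w(g)}\ge\frac1{2w(4\overline g)}\ge\frac1{C_3\lambda^p},
\qquad\text{where $C_3=2(4C_2)^p$.}
\end{equation}

Next we estimate the right-hand side of \eqref{entropy} precisely. By \eqref{t0},
\[
\tau(g)\le\tau(\lambda)e^{|g-\lambda|}\le\tau(\lambda)e^{1+(g-\lambda)^2/4}.
\]
Lemma \ref{L:Young}, with $t=g$ and $\zeta=|\nabla u|$, therefore yields
\[
(Q-1)\rho\le C\tau(g)e^{-(g-\lambda)^2/2}B(|\nabla u|)\le C_4\tau(\lambda)e^{-(g-\lambda)^2/4}B(|\nabla u|),
\]
where $C_4>0$ depends only on $p$. Write $I=I(\lambda,s(\lambda))$. Combine the last inequality with \eqref{ODE}, \eqref{zprime}, \eqref{entropy} and \eqref{lower}, and recall that $\omega(\lambda)=\lambda^p\tau(\lambda)$. We get
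\[
z'_+(\lambda)\le\Big(\frac{C_4}2-\frac{K_1}{C_3}\Big)\lambda\tau(\lambda)I+\Big(1-\frac{K_0}{C_3}\Big)\frac D\lambda .
\]
Thus \eqref{barrier} holds with $K_0=C_3$ and $K_1=C_3C_4$.
\end{proof}

Given $M\ge1$, let $\lambda_0$ and $S$ be as in \eqref{S}, and define
\[
L(t)=H(t)+S(t)\quad\text{for $t\ge\lambda_0$.}
\]
This function is positive, continuous, strictly increasing and unbounded. The next lemma converts \eqref{key} into an integral bound. Chebyshev's inequality would lose a factor $t$ here, which we avoid by using a different $\lambda$ on each unit interval.

\begin{lemma}\label{L:windows}
Let $u$ be as in Proposition \ref{P:key}, and let $\Theta\colon[0,\infty)\to[0,\infty)$ be non-decreasing. Set $\lambda_k=\lambda_0+k$. Then
\begin{equation}\label{windows}
\int_X\Theta(|u|)\dmu\le\Theta(L(\lambda_0))+2\sqrt e\,\sum_{k=0}^\infty\ \sup_{\lambda_k\le t\le\lambda_{k+1}}\Theta(L(t))\,e^{-t^2/2}.
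\end{equation}
\end{lemma}

\begin{proof}
The set $\{|u|<L(\lambda_0)\}$ accounts for the first term. On $\{u\ge L(\lambda_0)\}$, put $\xi=L^{-1}(u)$, and let $X_k$ be the subset where $\lambda_k\le\xi<\lambda_{k+1}$. On $X_k$ we have $u-S(\lambda_k)\ge u-S(\xi)=H(\xi)$. Hence
\[
\lambda_kh\big((u-S(\lambda_k))_+\big)-\frac{\lambda_k^2}2\ge\lambda_k\xi-\frac{\lambda_k^2}2\ge\frac{\xi^2}2-\frac12 .
\]
By \eqref{key}, $\int_{X_k}e^{\xi^2/2}\dmu\le\sqrt e$. Since $\Theta(u)=\Theta(L(\xi))$, the integral of $\Theta(u)$ over $X_k$ is at most $\sqrt e$ times the $k$-th supremum in \eqref{windows}. Sum over $k$, and repeat the argument for $-u$.
\end{proof}

It remains to expand $L$ beyond the leading order.

\begin{lemma}\label{L:expansion}
For $t\ge\lambda_0$,
\[
\big(\kappa_\beta L(t)\big)^\theta-\frac{t^2}2\le
\begin{cases}
-(A-\sqrt2K_0D)\log t+CM&\text{in case {\rm(i)},}\\[3pt]
-\frac p{p-1}\log t+CM&\text{in case {\rm(ii)},}\\[3pt]
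-\frac12(\log t)^2-\log t\log\log t+CM\log t&\text{in case {\rm(iii)},}
\end{cases}
\]
where $C$ depends only on $p$, $\ell$, $D$ and $P$.
\end{lemma}

\begin{proof}
For $r\ge t_0$ we have $0\le2\ell(r)/r^2\le\frac13$ by \eqref{t0}. Taylor's formula gives
\[
w(r)=2^{-p/2}r^p\Big(1-\frac{2\ell(r)}{r^2}\Big)^{p/2}\le2^{-p/2}\big(r^p-p\,r^{p-2}\ell(r)+Cr^{p-4}\ell(r)^2\big).
\]
Define
\[
E(t)=-p\int_{t_0}^tr^{p-2}\ell(r)\dd r+C\int_{t_0}^tr^{p-4}\ell(r)^2\dd r+2^{p/2}S(t).
\]
Since $\kappa_\beta=(p+1)/\sqrt2$, integration yields
\[
0<\kappa_\beta L(t)\le\Big(\frac{t^2}2\Big)^{\frac{p+1}2}\big(1+(p+1)t^{-p-1}E(t)\big).
\]
Now $\theta=2/(p+1)\le1$, so $(1+y)^\theta\le1+\theta y$ for $y\ge-1$. Therefore
\[
\big(\kappa_\beta L(t)\big)^\theta-\frac{t^2}2\le t^{1-p}E(t).
\]

In case (i), $p=1$. The first integral in $E(t)$ equals $A\log(t/t_0)$, the second is bounded, and $S(t)=KMe^A+K_0D\log t$.

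In case (ii), the first integral equals $\frac1{p-1}t^{p-1}\log t+O(t^{p-1})$, the second is $O(t^{p-1})$, and $S(t)\le CMt^{p-1}$.

In case (iii), $p=1$. The first integral equals $\frac12(\log t)^2+\log t\log\log t-\log t+O(1)$, the second is bounded, and $S(t)\le CM\log t$.

The three estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:endpoint}]
We use case (i), with $A=2N+2+\sqrt2K_0D$. This choice is legitimate, because $K_0$ does not depend on $\ell$. Let $u$ make the right-hand side of \eqref{endpoint} finite. Since $1+\zeta\le\sqrt3\,(1+\zeta^2/2)^{1/2}$,
\[
1\le M:=\int_XB\Big(\frac{|\nabla u|}{\sqrt2}\Big)\dmu\le\sqrt3\int_X\frac{e^{|\nabla u|^2/2}}{1+|\nabla u|}\dmu .
\]
By Lemma \ref{L:rough}, $u$ is integrable. We apply Lemma \ref{L:windows} to $(u-\mv(u))/\sqrt2$, with
\[
\Theta(r)=e^{\sqrt2r}(1+\sqrt2r)^N .
\]
Here $\theta=1$ and $\kappa_2=\sqrt2$, so Lemma \ref{L:expansion} gives
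\[
\sqrt2L(t)\le\frac{t^2}2-(2N+2)\log t+CM .
\]
In particular, $1+\sqrt2L(t)\le CMt^2$, and
\[
\Theta(L(t))e^{-t^2/2}\le e^{CM}t^{-2}\quad\text{for $t\ge\lambda_0$.}
\]
Since $\lambda_0^2\le C+12\log M$, we also have $\Theta(L(\lambda_0))\le e^{CM}$. Hence the right-hand side of \eqref{windows} is at most $e^{CM}$, with $C$ depending only on $N$, $D$ and $P$. This proves \eqref{endpoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:improved}]
We use case (ii) if $\beta<2$, and case (iii) if $\beta=2$. Constants may now depend on $\beta$, $M$, $\varphi$, $D$ and $P$. The functions $\Exp^\beta(\zeta)$ and $B(\zeta)=e^{\zeta^\beta}$ agree for large $\zeta$. After adding to $M$ a constant that depends on $\beta$, we may thus assume that $\int_XB(|\nabla u|)\dmu\le M$.

By \eqref{L2}, $|\mv(u)|\le C_5$ under either normalization. Set $v=u-\mv(u)$ and
\[
\Theta(r)=e^{(\kappa_\beta r)^\theta}\varphi(r+C_5).
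\]
Since $r\mapsto r^\theta$ is subadditive, the integrand in \eqref{improved} is at most $C\Theta(|v|)$. By Lemma \ref{L:windows}, applied to $v$, it suffices to show that the series in \eqref{windows} converges, as it does not depend on $u$. Note that
\[
L(t)+C_5\le C_6t^{p+1}\quad\text{for $t\ge\lambda_0$.}
\]

Let $\beta<2$. By Lemma \ref{L:expansion} and the monotonicity of $\varphi$, the series is bounded by
\[
C\sum_{k=0}^\infty\lambda_k^{-\frac p{p-1}}\varphi\big(C_6\lambda_{k+1}^{p+1}\big)
\le C\int_{\lambda_1}^\infty t^{-\frac p{p-1}}\varphi\big(C_6t^{p+1}\big)\dd t
=C\int_{C_6\lambda_1^{p+1}}^\infty r^{-\frac{p^2}{p^2-1}}\varphi(r)\dd r .
\]
The last integral is finite by \eqref{phi1}, because $p^2/(p^2-1)=4/(4-\beta^2)$.

Let $\beta=2$. By \eqref{phi2} and monotonicity, $\varphi(r)\le Ce^{\frac18(\log(r+1))^2}$ for $r\ge1$. Hence
\[
\varphi(L(t)+C_5)\le\exp\big(\tfrac12(\log t)^2+C\log t\big)\quad\text{for $t\ge\lambda_0$.}
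\]
By Lemma \ref{L:expansion}, $\Theta(L(t))e^{-t^2/2}\le t^{C-\log\log t}$, and the series converges again.
\end{proof}

\section{Proof of Theorem \ref{T:max}}

With Theorem \ref{T:improved} at hand, the direct method applies, along the lines of \cite[Section 4]{CMP2}. We use the Rellich compactness theorem and two further classical facts.

\begin{theoremalph}[Vitali]\label{TA:Vitali}
If a sequence of functions on a probability space is equi-integrable and converges almost everywhere, then it converges in $L^1$.
\end{theoremalph}

\begin{theoremalph}[Mazur]\label{TA:Mazur}
A convex lower semicontinuous functional on a Hilbert space, with values in $[0,\infty]$, is weakly lower semicontinuous.
\end{theoremalph}

\begin{proof}[Proof of Theorem \ref{T:max}]
The bound for the supremum is Theorem \ref{T:improved} with $\varphi=1$. Let $\{u_k\}$ be a maximizing sequence. By \eqref{L2} and \eqref{gradq}, both $\{u_k\}$ and $\{|\nabla u_k|\}$ are bounded in $L^2(\mu)$. We claim that a subsequence, not relabelled, converges almost everywhere to an admissible function $u$ such that
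\begin{equation}\label{lsc}
\int_X\Exp^\beta(|\nabla u|)\dmu\le M .
\end{equation}

In setting (R), the sequence is bounded in $W^{1,2}_{\rm loc}(X)$, by the assumptions on the density. The Rellich theorem on a countable family of coordinate balls and a diagonal argument provide a subsequence that converges to a function $u$ in $L^2_{\rm loc}$ and almost everywhere. We may also assume that $\nabla u_k$ converges weakly in the space of $\mu$-square integrable vector fields. The limit is then the weak gradient of $u$. The functional $F\mapsto\int_X\Exp^\beta(|F|)\dmu$ is convex on this space, and it is lower semicontinuous by Fatou's lemma. Theorem \ref{TA:Mazur} gives \eqref{lsc}.

In the countable case of setting (J), the sequence is bounded at each point, so a subsequence converges pointwise to a function $u$. By Fatou's lemma, $|\nabla u|\le\liminf_k|\nabla u_k|$ at each point. A second application of the same lemma gives \eqref{lsc}. The claim is proved.

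The normalization passes to the limit as well. If $\mv(u_k)=0$, then $\mv(u)=0$ by Theorem \ref{TA:Vitali} and the bound in $L^2(\mu)$. If $0$ is a median of $u_k$, then
\[
\mu(\{\pm u>0\})\le\liminf_{k\to\infty}\mu(\{\pm u_k>0\})\le\tfrac12 ,
\]
so $0$ is a median of $u$. Thus $u$ obeys \eqref{constraint}.

Finally, the function $\varphi(t)=\log(1+t)$ satisfies \eqref{phi1} and \eqref{phi2}. By Theorem \ref{T:improved},
\[
\int_{\{|u_k|>R\}}e^{(\kappa_\beta|u_k|)^\theta}\dmu\le\frac C{\log(1+R)}\quad\text{for every $k$ and every $R>0$.}
\]
Hence the integrands are equi-integrable, and Theorem \ref{TA:Vitali} yields
\[
\int_Xe^{(\kappa_\beta|u|)^\theta}\dmu=\lim_{k\to\infty}\int_Xe^{(\kappa_\beta|u_k|)^\theta}\dmu .
\]
The function $u$ is therefore a maximizer.
\end{proof}

\end{document}
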